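\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}[remark]{Open problem}
\newtheorem{example}[remark]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the sharp and quantitative P\'olya estimates\\
for the $p$-torsion of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{f,p}(\Omega)$ be the $p$-torsional rigidity of a bounded convex domain
$\Omega\subset\R^n$, with a load $f$ that is a non-increasing function of the
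distance from the boundary. Amato, Masiello, Paoli and Sannipoli proved a sharp
lower bound of P\'olya type for $T_{f,p}(\Omega)$ and, for $f\equiv1$, two
stability estimates. We derive all three results from one test function and three
elementary inclusions between convex sets. The same argument gives the first
stability estimate with the optimal exponent, and the second one for every $n$
and $p$.
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega$ is a non-empty, bounded, open, convex subset of
$\R^n$, with $n\ge2$. We write $|\Omega|$, $P(\Omega)$, $R_\Omega$ and $w_\Omega$
for its measure, perimeter, inradius and minimal width, and $d(x)$ for the
distance of $x\in\Omega$ from $\partial\Omega$. We fix $p\in(1,+\infty)$ and put
\[
q=\frac{p}{p-1},\qquad c_p=\frac{p-1}{2p-1}=\frac1{q+1}.
\]
Given a continuous, non-increasing function $f:[0,R_\Omega]\to[0,+\infty)$ with
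$f\not\equiv0$, the \emph{$(f,p)$-torsional rigidity} of $\Omega$ is
\begin{equation}\label{var}
T_{f,p}(\Omega)=\max_{\varphi\in W^{1,p}_0(\Omega)\setminus\{0\}}
\frac{\left(\int_\Omega f(d)\,|\varphi|\,dx\right)^{q}}
{\left(\int_\Omega|\nabla\varphi|^p\,dx\right)^{q-1}}.
\end{equation}
The maximum is attained by the solution of $-\Delta_pu=f(d)$ that vanishes on
$\partial\Omega$. For $f\equiv1$ we write $T_p(\Omega)$, and we consider the scale
invariant quantity
\[
\F_p(\Omega)=\frac{T_p(\Omega)P^q(\Omega)}{|\Omega|^{q+1}}.
\]

P\'olya \cite{Pol} showed that $\F_2\ge1/3$ in the plane. The bound $\F_p\ge c_p$
is due to Fragal\`a, Gazzola and Lamboley \cite{FGL} for $n=2$, and to Della
Pietra and Gavitone \cite{DG} for all $n$. The constant is approached by the
following sets.

\begin{definition}
Fix a bounded, open, convex set $C\subset\R^{n-1}$ of measure one. By
\emph{thinning cylinders} we mean the sets
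\[
Z_l=l^{-\frac1{n-1}}C\times\left(-\frac l2,\frac l2\right),\qquad l\to0^+.
\]
\end{definition}

Our purpose is to give a short proof of the three theorems of Amato, Masiello,
Paoli and Sannipoli \cite{AMPS}. The first one extends P\'olya's bound to a general
load.

\begin{theorem}\label{t1}
Let $\Omega$ and $f$ be as above, and let $\mu_f(\Omega)=\int_\Omega f(d)\,dx$. Then
\begin{equation}\label{polya}
T_{f,p}(\Omega)\ge c_p\,\frac{\mu_f^{q+1}(\Omega)}{f(0)P^q(\Omega)}.
\end{equation}
Along thinning cylinders, the ratio of the two sides tends to $1$.
\end{theorem}

The other two describe the sets whose deficit $\F_p-c_p$ is small. First, these
sets are thin.

\begin{theorem}\label{t2}
There is a constant $K(n,p)>0$ such that, for every $\Omega$,
\begin{equation}\label{thin}
\F_p(\Omega)-c_p\ge K(n,p)\,\frac{w_\Omega}{\diam(\Omega)}.
\end{equation}
The exponent $1$ of $w_\Omega/\diam(\Omega)$ is sharp for every $n$ and $p$.
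\end{theorem}

As $w_\Omega\le\diam(\Omega)$, this contains \cite[Theorem 1.2]{AMPS}, where the
exponent is $n-1$. Second, these sets are close in measure to a cylinder.

\begin{theorem}\label{t3}
There is a constant $\tilde K(n,p)>0$ with the following property. If
$Q\supset\Omega$ is a right cylinder of height $w_\Omega$ whose base has measure
$P(\Omega)/2$, then
\begin{equation}\label{asym}
\F_p(\Omega)-c_p\ge\tilde K(n,p)
\left(\frac{|\Omega\bigtriangleup Q|}{|\Omega|}\right)^{q+1}.
\end{equation}
Such a cylinder exists for every $\Omega$.
\end{theorem}

For $n=p=2$, the set $Q$ is a rectangle with sides $P(\Omega)/2$ and $w_\Omega$,
the exponent is $3$, and we recover \cite[Theorem 1.3]{AMPS}. The extension to
higher dimensions is among the open problems of that paper.

In \cite{AMPS}, inequality \eqref{polya} comes from an integration by parts in which
one differentiates $f$ and the perimeter $P(t)$ of the inner parallel sets. The
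first stability estimate then relies on a lower bound for $-P'(t)$ given by the
Alexandrov--Fenchel inequalities. The second relies on the planar Steiner formulas,
on inequalities of Scott and Santal\'o, and on a case analysis for small deficit.
The closest later work is by Amato, Gavitone and Sannipoli \cite{AGS}; see also
\cite{BMS} for Robin conditions. For $p=2$ and all $n$, they prove \eqref{thin} and
bound the deficit from below by a multiple of $(P(\Omega)R_\Omega/|\Omega|-1)^3$.
They use the Alexandrov--Fenchel inequalities and the concavity of
$P(t)^{1/(n-1)}$, a consequence of the Brunn--Minkowski inequality for the perimeter.

None of these tools is needed here, and $P(t)$ is never differentiated. We keep
P\'olya's idea of testing \eqref{var} with a function of $d$, but we settle for a
weaker bound, which involves only the \emph{measure} of the inner parallel sets.
If $f\equiv1$ and $\Omega$ is scaled so that $|\Omega|=P(\Omega)$, it reads
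\[
\F_p(\Omega)\ge\int_0^{R_\Omega}m^q(t)\,dt,\qquad m(t)=\frac{|\{d>t\}|}{|\Omega|}.
\]
P\'olya's inequality follows from $m(t)\ge1-t$. Theorem \ref{t2} comes from the gain
over $1-t$ on $(0,1)$, and Theorem \ref{t3} from the integral over $(1,R_\Omega)$.
The level $|\Omega|/P(\Omega)$ at which we split the integral is also central in
\cite{AGS}.

Section \ref{s2} contains the three inclusions. Theorem \ref{t1} is proved in
Section \ref{s3}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s4}.

\section{Notations and Preliminaries}\label{s2}

\subsection{Notations and basic facts}

We abbreviate $P=P(\Omega)=\mathcal H^{n-1}(\partial\Omega)$, $R=R_\Omega$ and
$w=w_\Omega$. We take for granted the area and coarea formulas, the divergence
theorem, and the fact that the perimeter of convex sets is monotone under
inclusion (see \cite{Mag,Sch}). If $z$ is the centre of a largest inscribed ball and
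$\nu$ is the outer normal, then $(x-z)\cdot\nu\ge R$ a.e.\ on $\partial\Omega$.
Integrating over $\partial\Omega$ gives the familiar bound
\begin{equation}\label{RP}
RP\le n|\Omega|.
\end{equation}

Choose coordinates $x=(x',x_n)$ such that $|x_n|<w/2$ in $\Omega$. Let
$\Omega'\subset\R^{n-1}$ be the projection of $\Omega$ along $e_n$, and let $L$ be
the minimal width of $\Omega'$ (its length, if $n=2$). After a rigid motion in $x'$,
we also have $|x_{n-1}|<L/2$ in $\Omega$. Since $L$ is the width of $\Omega$ in some
direction,
\[
2R\le w\le L\le\diam(\Omega).
\]

The first inclusion places a cylinder inside $\Omega$. The same cylinder and the
width $L$ are used in \cite[Section 5.1]{ADGS} to estimate the first Dirichlet
eigenvalue; see \cite{BFNT} for a related argument.

\begin{prop}\label{p1}
Let $\kappa_n=2^{n+1}-2$. Then
\begin{equation}\label{width}
w\le\kappa_nR\qquad\text{and}\qquad \frac w2-R\le\kappa_n^2\,\frac{R^2}{2L}.
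\end{equation}
\end{prop}

\begin{proof}
The support function of the convex body $\overline\Omega-\overline\Omega$ is at least
$w$ on the unit sphere, so this body contains $we_n$. Hence $\overline\Omega$ contains
a segment $S=\{y'\}\times[-w/2,w/2]$. For $0<\lambda<1/2$, convexity and the bound
$|x_n|<w/2$ give
\[
\Omega\supset(1-\lambda)S+\lambda\Omega\supset
\big((1-\lambda)y'+\lambda\Omega'\big)\times
\left(-\frac w2+\lambda w,\ \frac w2-\lambda w\right).
\]
Let $r$ be the inradius of $\Omega'$ and take $\lambda=w/(2r+2w)$, so that
$\lambda r=w/2-\lambda w$. The cylinder then contains a ball of radius $\lambda r$.
Thus $R\ge\lambda r$, that is,
\begin{equation}\label{rec}
\frac1{2R}\le\frac1w+\frac1r.
\end{equation}
The first inequality in \eqref{width} is trivial for intervals, since $\kappa_1=2$.
By induction on $n$ we may therefore assume $L\le\kappa_{n-1}r$. Multiplying
\eqref{rec} by $wR$, we get
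\[
\frac w2-R\le\kappa_{n-1}\frac{wR}{L}.
\]
As $w\le L$, this gives $w\le(2+2\kappa_{n-1})R=\kappa_nR$. Inserting this bound in
the right-hand side and using $\kappa_{n-1}\le\kappa_n/2$, we obtain the second
inequality.
\end{proof}

\subsection{Inner parallel sets}

For $0\le t\le R$ let
\[
\Omega_t=\{x\in\Omega:d(x)>t\},\qquad \mu(t)=|\Omega_t|,\qquad P(t)=P(\Omega_t).
\]
The function $d$ is concave. Hence $\Omega_t$ is convex, $P(t)\le P$, and
$\partial\Omega_t=\{d=t\}$ for $0<t<R$. Since $|\nabla d|=1$ a.e., the coarea formula
gives, for every bounded Borel function $h$,
\begin{equation}\label{coarea}
\int_\Omega h(d)\,dx=\int_0^Rh(t)P(t)\,dt.
\end{equation}
This is all that Theorem \ref{t1} requires. For the stability estimates we need two
more inclusions. The homothety behind \eqref{vol} below is a classical device in
the study of inner parallel sets (compare \cite{Lar,Sch}).

\begin{prop}\label{p2}
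For $0\le s\le t<R$ we have
\begin{align}
P(t)&\le\left(1-\frac tL\right)P,\label{per}\\
\mu(t)&\ge\left(\frac{R-t}{R-s}\right)^n\mu(s).\label{vol}
\end{align}
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the plane spanned by $e_{n-1}$ and $e_n$,
so that $|\Pi y|<L$ for all $y\in\Omega$. If $x\in\Omega_t$, the closed ball of centre
$x$ and radius $t$ lies in $\Omega$. It follows first that $|\Pi x|\le L-t$, and then
that
\[
Ax:=x+\frac t{L-t}\,\Pi x\in\Omega.
\]
The matrix $A$ is diagonal with entries $1,\dots,1,k,k$, where $k=L/(L-t)\ge1$. On a
hyperplane with unit normal $\nu$, it multiplies $\mathcal H^{n-1}$ by
$(\det A)|A^{-1}\nu|\ge k$. Hence $kP(t)\le P(A\Omega_t)\le P$, which is \eqref{per}.

Next, let $d(z)=R$ and $\lambda=(R-t)/(R-s)$. Since $d$ is concave and
$(1-\lambda)R+\lambda s=t$, we have $(1-\lambda)z+\lambda\Omega_s\subset\Omega_t$.
Taking measures gives \eqref{vol}.
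\end{proof}

\section[Proof of Theorem 1.1]{Proof of Theorem \ref{t1}}\label{s3}

\subsubsection*{Step 1: the inequality}

\begin{proof}
Set
\[
\mu_f(t)=\int_t^Rf(s)P(s)\,ds,\qquad g(t)=\int_0^t\mu_f^{q-1}(s)\,ds,\qquad
I=\int_0^R\mu_f^q(t)\,dt.
\]
Note that $f(0)>0$ and $\mu_f(0)=\mu_f(\Omega)>0$. The function $\varphi=g(d)$ is
Lipschitz and vanishes on $\partial\Omega$. By \eqref{coarea}, Fubini's theorem and
the identity $(q-1)p=q$,
\[
\int_\Omega f(d)\,\varphi\,dx=\int_0^Rg'(t)\mu_f(t)\,dt=I,\qquad
\int_\Omega|\nabla\varphi|^p\,dx=\int_0^R\mu_f^q(t)P(t)\,dt\le PI.
\]
So \eqref{var} yields
\begin{equation}\label{basic}
T_{f,p}(\Omega)\ge P^{1-q}\int_0^R\mu_f^q(t)\,dt.
\end{equation}
Let $a=\mu_f(\Omega)/(f(0)P)$. From $f(s)P(s)\le f(0)P$ we get
$\mu_f(t)\ge f(0)P\cdot(a-t)$ on $[0,R]$. In particular $a\le R$, because
$\mu_f(R)=0$. Therefore
\[
T_{f,p}(\Omega)\ge f^q(0)P\int_0^a(a-t)^q\,dt
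=c_p\,\frac{\mu_f^{q+1}(\Omega)}{f(0)P^q}.\qedhere
\]
\end{proof}

\subsubsection*{Step 2: the sharpness}

\begin{proof}
Every $\varphi\in W_0^{1,p}(\Omega)$ satisfies
$\int_\Omega|\varphi|\,dx=-\int_\Omega x_n\,\partial_n|\varphi|\,dx
\le\|x_n\|_{L^q(\Omega)}\|\nabla\varphi\|_{L^p(\Omega)}$. Hence, in any Cartesian
coordinates,
\begin{equation}\label{upper}
T_{f,p}(\Omega)\le f^q(0)\int_\Omega|x_n|^q\,dx.
\end{equation}
The cylinder $Z_l$ has measure one and $d\le l/2$ in it, so $\mu_f(Z_l)\ge f(l/2)>0$
for small $l$. Moreover,
\[
\int_{Z_l}|x_n|^q\,dx=c_p\left(\frac l2\right)^q,\qquad
P(Z_l)=\frac2l\left(1+b\,l^{\frac n{n-1}}\right),\qquad
b=\frac12\mathcal H^{n-2}(\partial C).
\]
By Step 1 and \eqref{upper},
\begin{equation}\label{cyl}
c_p\le\frac{T_{f,p}(Z_l)\,f(0)P^q(Z_l)}{\mu_f^{q+1}(Z_l)}
\le c_p\left(\frac{f(0)}{f(l/2)}\right)^{q+1}\left(1+b\,l^{\frac n{n-1}}\right)^q.
\end{equation}
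Since $f$ is continuous, the right-hand side tends to $c_p$ as $l\to0$.
\end{proof}

\section{The quantitative results}\label{s4}

From now on $f\equiv1$. Both \eqref{thin} and \eqref{asym} are scale invariant, so we
may assume $|\Omega|=P$. Then $R\le n$ by \eqref{RP}. We put $m(t)=\mu(t)/P$ and
$\beta=R-1$. By \eqref{coarea} and \eqref{per},
\begin{equation}\label{m}
m(t)=1-\int_0^t\frac{P(s)}P\,ds\ge1-t+\frac{t^2}{2L},\qquad0\le t\le R.
\end{equation}
Since $m(R)=0$ and $R\le n$, it follows that
\begin{equation}\label{beta}
0<\frac{R^2}{2L}\le\beta\le n-1.
\end{equation}
Finally, \eqref{basic} becomes $\F_p(\Omega)\ge\int_0^Rm^q\,dt$, which we write as
\begin{equation}\label{split}
\F_p(\Omega)-c_p\ge\int_0^1\big(m^q(t)-(1-t)^q\big)\,dt+\int_1^Rm^q(t)\,dt.
\end{equation}
Both integrals are non-negative, and each theorem uses one of them.

\subsubsection*{Proof of Theorem \ref{t2}}

\begin{proof}
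We keep the first integral in \eqref{split}. By \eqref{m} and the convexity of
$y\mapsto y^q$,
\[
\F_p(\Omega)-c_p\ge\int_0^1q(1-t)^{q-1}\frac{t^2}{2L}\,dt=\frac1{(q+1)(q+2)L}.
\]
We have $L\le\diam(\Omega)$, and $w\le\kappa_nR\le n\kappa_n$ by \eqref{width}. Hence
\eqref{thin} holds with
\[
K(n,p)=\frac1{n\kappa_n(q+1)(q+2)}.
\]
For thinning cylinders, \eqref{cyl} gives $\F_p(Z_l)-c_p=O(l^{n/(n-1)})$, while
$w_{Z_l}/\diam(Z_l)\sim l^{n/(n-1)}/\diam(C)$. So the exponent cannot be lowered.
\end{proof}

\subsubsection*{Proof of Theorem \ref{t3}}

\begin{proof}
We keep the second integral in \eqref{split}. Let $s=1-\beta/n$, which lies in $(0,1)$
by \eqref{beta}. Then $R-s=(1+1/n)\beta$, and $m(s)\ge\beta/n$ by \eqref{m}. Since
$(1+1/n)^n<3$, inequality \eqref{vol} gives
\[
m(t)\ge\frac\beta{3n}\left(\frac{R-t}\beta\right)^n,\qquad1\le t<R.
\]
Raising to the power $q$ and integrating, we obtain
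\begin{equation}\label{tail}
\F_p(\Omega)-c_p\ge\frac{\beta^{q+1}}{(3n)^q(nq+1)}.
\end{equation}
The boundary of $\Omega$ contains two disjoint graphs over $\Omega'$, so
$\mathcal H^{n-1}(\Omega')\le P/2$. Thus an admissible $Q$ is obtained by enlarging the
base of $\Omega'\times(-w/2,w/2)$. Every admissible $Q$ contains $\Omega$ and has
measure $Pw/2$. Hence, by \eqref{width} and \eqref{beta},
\[
\frac{|\Omega\bigtriangleup Q|}{|\Omega|}=\frac w2-1
=\beta+\left(\frac w2-R\right)\le(1+\kappa_n^2)\,\beta.
\]
Together with \eqref{tail}, this proves \eqref{asym} with
\[
\tilde K(n,p)=\frac1{(3n)^q(nq+1)(1+\kappa_n^2)^{q+1}}.\qedhere
\]
\end{proof}

\begin{remark}
Without the normalization, $\beta=P(\Omega)R_\Omega/|\Omega|-1$. For $p=2$, inequality
\eqref{tail} is therefore the cubic estimate of \cite{AGS}, with the constant
$1/(9n^2(2n+1))$ in place of $1/(648n^3)$. We have not tried to optimize $K$ and
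$\tilde K$.
\end{remark}

\begin{problem}
Our argument does not identify the best exponent in \eqref{asym}. For $n=p=2$ the
value $1$ is proposed in \cite{AMPS}. The next example shows that it is at least $2$,
so it lies in $[2,3]$.
\end{problem}

\begin{example}
Fix $0<\varepsilon<1$ and consider the trapezoids
\[
E_N=\{x\in\R^2:\ |x_1|<N,\ |x_2|<1+\varepsilon x_1/N\}.
\]
We have $|E_N|=4N$. As $N\to\infty$, we have $P(E_N)/|E_N|\to1$ and
$R_{E_N}\to1+\varepsilon$. Since $2R_{E_N}\le w_{E_N}\le2(1+\varepsilon)$, it follows
that $|E_N\bigtriangleup Q|/|E_N|\to\varepsilon$. On the other hand, \eqref{upper} gives
$T_2(E_N)\le4N(1+\varepsilon^2)/3$, so that
\[
\limsup_{N\to\infty}\left(\F_2(E_N)-\frac13\right)\le\frac{\varepsilon^2}3.
\]
Letting $\varepsilon\to0$ rules out every exponent smaller than $2$.
\end{example}

\end{document}
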